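\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introconverse}{Theorem~\ref{thm:converse}}
\newtheorem*{introformula}{Corollary~\ref{cor:formula}}
\newtheorem*{introforcing}{Theorem~\ref{thm:any}}
\newtheorem*{introomega}{Corollary~\ref{cor:omega}}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
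\newcommand{\cat}{{}^\frown}
\newcommand{\set}[2]{\left\{ #1 \colon #2 \right\}}
\newcommand{\bv}[1]{[\![\, #1 \,]\!]}
\newcommand{\cfw}[1]{\mathrm{cf}[#1]^{\w}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\bdd}{\mathfrak{b}}
\newcommand{\spl}{\mathfrak{s}}
\newcommand{\noseq}{\mathfrak{z}}
\newcommand{\sr}{\mathfrak{s}(\R)}
\newcommand{\suf}{\mathfrak{s}_{\mathrm{uf}}}
\newcommand{\sbor}{\mathfrak{s}_{\mathrm{Bor}}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gch}{\mathsf{GCH}}

\begin{document}

\title{Splitting numbers and the smallest Efimov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute $\noseq$, the least weight of an infinite compact Hausdorff space without non-trivial convergent sequences, in terms of splitting numbers. If $\dom \leq \noseq$ and there is no inner model with a measurable cardinal, then $\noseq$ is the first cardinal of uncountable cofinality that is at least $\sr$, the splitting number of the reals. We also show that $\sr$ can be any uncountable cardinal. In particular $\sr = \aleph_\w < \noseq$ is consistent, which answers two questions of Brian and Dow.
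\end{abstract}

\maketitle

\section{Introduction}

Our subject is the \emph{convergence number} $\noseq$, and its relation to the \emph{splitting number of the reals} $\sr$. All spaces are Hausdorff.

\begin{definition}
The cardinal $\noseq$ is the least weight of an infinite compact space with no non-trivial convergent sequences. A set $U$ \emph{splits} a set $A$ when infinitely many members of $A$ lie inside $U$ and infinitely many lie outside. The cardinal $\sr$ is the least number of open sets needed to split all the infinite subsets of $\R$.
\end{definition}

\noindent The first of these cardinals was named by Sobota \cite{Sobota}. The second was introduced by Brian and Dow \cite{BD} as a more tractable upper estimate for the first. We prove that the estimate is essentially exact whenever $\noseq$ is at least the dominating number $\dom$. Barring large cardinals, the two numbers can then differ only if $\sr$ has countable cofinality. Our main forcing result is that this does happen.

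The interest of $\noseq$ comes from the following question.

\vspace{2mm}
\noindent\textbf{Efimov's problem \cite{Efimov,Hart}:} Must an infinite compact space with no non-trivial convergent sequences contain a copy of $\beta\N$?
\vspace{2mm}

\noindent A counterexample is called an \emph{Efimov space}. The first consistent examples are due to Fedor\v{c}uk (see \cite{Fedorcuk}), and others have since been constructed from a variety of hypotheses \cite{Dow,DowShelah,DowChar}. As $\beta\N$ has weight $\continuum$, there is an Efimov space of weight below $\continuum$ exactly when $\noseq < \continuum$. Whenever Efimov spaces exist at all, the smallest of them has weight $\noseq$.

Write $\cfw{\kappa}$ for the least size of a cofinal subset of $([\kappa]^\w,\sub)$. For the classical cardinal characteristics we follow \cite{Blass}. The following facts are known.

\begin{itemize}
\item[$\circ$] $\spl \leq \noseq$ (Booth \cite{Booth}) and $\mathbf{cov}(\mathcal M) \leq \noseq$ (Koppelberg \cite{Koppelberg}).
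\item[$\circ$] $\max\{\spl,\bdd,\mathbf{cov}(\mathcal M)\} \leq \sr \leq \max\{\bdd,\mathbf{non}(\mathcal N)\}$ (Brian and Dow \cite{BD}).
\item[$\circ$] If $\sr \leq \kappa = \cfw{\kappa}$, then $\noseq \leq \kappa$ \cite[Theorem 2.9]{BD}.
\item[$\circ$] It is consistent that $\noseq < \bdd$, and hence that $\noseq < \sr$ (Dow \cite{DowLaver}).
\end{itemize}

Our first result is a converse to the third fact. The fourth fact shows that $\dom$ cannot simply be deleted from it.

\begin{introconverse}
$\sr \leq \max\{\dom,\cfw{\noseq}\}$.
\end{introconverse}

Let $\kappa^\sharp$ be the least cardinal $\geq\!\kappa$ of uncountable cofinality. Thus $\kappa^\sharp = \kappa^+$ if $\mathrm{cf}(\kappa) = \w$, and $\kappa^\sharp = \kappa$ otherwise. The theorem takes its simplest form under the hypothesis
\begin{equation}\tag{$\star$}
\cfw{\kappa} = \kappa \ \text{ for all } \kappa \leq \continuum \text{ of uncountable cofinality.}
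\end{equation}
This holds if $\continuum \leq \aleph_{\w+1}$, and it can fail only if there is an inner model with a measurable cardinal; see \cite[Proposition 2]{BlassGroups} and \cite{DoddJensen}.

\begin{introformula}
Assume $(\star)$. Then $\noseq \leq \sr^\sharp \leq \max\{\dom,\noseq\}$. In particular, if $\dom \leq \noseq$ or $\dom < \sr$, then $\noseq = \sr^\sharp$.
\end{introformula}

Brian and Dow asked whether $\sr < \noseq$ is consistent, perhaps relative to large cardinals, and whether $\sr$ can have countable cofinality \cite[Questions 6.2 and 6.3]{BD}. Both answers are positive, and no large cardinals are needed.

\begin{introforcing}
For every uncountable cardinal $\mu$ there is a ccc forcing extension in which $\dom = \aleph_1$ and $\sr = \mu$.
\end{introforcing}

\begin{introomega}
It is consistent with $\zfc$ that $\sr = \aleph_\w$ and $\noseq = \continuum = \aleph_{\w+1}$.
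\end{introomega}

\noindent So the hypothesis $\kappa = \cfw{\kappa}$ cannot be removed from the theorem of Brian and Dow. Most familiar cardinal characteristics provably have uncountable cofinality. The best known exceptions are $\mathbf{cov}(\mathcal N)$, by Shelah \cite{Shelah}, and $\mathfrak a$, by Brendle \cite{Brendle}.

Here is the plan of the paper. In Section~\ref{sec:uf} we introduce a splitting number $\suf$ for sequences of ultrafilters, and show that $(\star)$ implies $\noseq = \suf^\sharp$ regardless of the value of $\dom$. In Section~\ref{sec:converse} we pass from ultrafilters to Borel sets, and from Borel sets to open sets, to prove Theorem~\ref{thm:converse}. Section~\ref{sec:forcing} contains the forcing construction, and Section~\ref{sec:questions} lists some problems that remain.

\section{$\noseq$ as a splitting number}\label{sec:uf}

In this section we eliminate the compact spaces from the definition of $\noseq$.

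\begin{definition}
A set $S$ \emph{splits} a sequence $\langle p_n : n \in \w \rangle$ of ultrafilters if $\set{n}{S \in p_n}$ is infinite and co-infinite. The cardinal $\suf$ is the least size of a family $\mathcal S$ of subsets of $\Q$ with the following property: if $p_0,p_1,\dots$ are ultrafilters on $\Q$ whose limits in $\R$ exist and are pairwise distinct, then some $S \in \mathcal S$ splits $\langle p_n : n \in \w \rangle$.
\end{definition}

\noindent The next proof shows in particular that such families exist. By considering principal ultrafilters we see that $\spl \leq \suf$, so $\suf$ is uncountable. The idea of the next lemma is the projectivity of $\beta\N$, in the sense of Gleason \cite{Gleason}.

\begin{lemma}\label{lem:lower}
$\suf \leq \noseq$.
\end{lemma}
\begin{proof}
Let $K$ be an infinite compact space with no non-trivial convergent sequences, and with a basis $\mathcal B$ of size $\noseq$. Infinite compact scattered spaces contain non-trivial convergent sequences, so $K$ is not scattered. It therefore maps onto a closed interval \cite{PS}. Fix a continuous surjection $f: K \to [-\infty,\infty]$ and a function $g: \Q \to K$ with $f(g(q)) = q$ for all $q$. Let $\mathcal S = \set{g^{-1}(U)}{U \in \mathcal B}$.

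Suppose that $p_n$ converges to $x_n \in \R$, where the $x_n$ are distinct. Let $y_n \in K$ be the limit of $g$ along $p_n$. Then $f(y_n) = x_n$, so the $y_n$ are distinct. As they do not converge, they have two different cluster points $a$ and $b$. Choose $U \in \mathcal B$ with $a \in U$ and $b \notin \overline U$. For infinitely many $n$ we have $y_n \in U$, and hence $g^{-1}(U) \in p_n$. For infinitely many others we have $y_n \notin \overline U$, and hence $g^{-1}(U) \notin p_n$.
\end{proof}

For the other direction we use a recursion of length $\w_1$, as in \cite[Theorem 2.9]{BD}.

\begin{lemma}\label{lem:upper}
If $\suf \leq \kappa = \cfw{\kappa}$, then $\noseq \leq \kappa$.
\end{lemma}
\begin{proof}
Let $\mathcal S$ witness the value of $\suf$. For each countably infinite $\mathcal C \sub \mathcal P(\w)$, fix an enumeration $\mathcal C = \set{C_k}{k \in \w}$ and define $h_{\mathcal C}: \w \to \Q$ by
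$$h_{\mathcal C}(m) = \textstyle \sum \set{3^{-k}}{k \leq m \text{ and } m \in C_k}.$$
The limit of $h_{\mathcal C}$ along a free ultrafilter $p$ is $\sum\set{3^{-k}}{C_k \in p}$, and this number determines $p \cap \mathcal C$.

Let $\A_0$ be a countable subalgebra of $\mathcal P(\w)$ that contains the finite sets and infinitely many pairwise disjoint infinite sets. Given an algebra $\A_\alpha$ of size $\leq\!\kappa$, choose a cofinal family $\Sigma_\alpha \sub [\A_\alpha]^\w$ of size $\leq\!\kappa$. Let $\A_{\alpha+1}$ be generated by $\A_\alpha$ and the sets $h_{\mathcal C}^{-1}(S)$ for $\mathcal C \in \Sigma_\alpha$ and $S \in \mathcal S$. Take unions at limit stages. Let $K$ be the space of those ultrafilters on $\A_{\w_1}$ that contain no finite set. This is an infinite compact space of weight $\leq\!\kappa$.

Let $y_0,y_1,\dots$ be distinct points of $K$, and extend each $y_n$ to a free ultrafilter $p_n$ on $\w$. Countably many members of $\A_{\w_1}$ suffice to distinguish the $y_n$. So for some $\alpha < \w_1$ and $\mathcal C \in \Sigma_\alpha$, the sets $p_n \cap \mathcal C$ are distinct. The image ultrafilters $h_{\mathcal C}(p_n)$ then have distinct limits in $\R$, and some $S \in \mathcal S$ splits them. The clopen subset of $K$ given by $h_{\mathcal C}^{-1}(S)$ splits $\set{y_n}{n \in \w}$, so the $y_n$ do not converge.
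\end{proof}

The following observation may be folklore.

\begin{lemma}\label{lem:cof}
$\noseq$ has uncountable cofinality.
\end{lemma}
\begin{proof}
Let $K \sub [0,1]^{\noseq}$ be an infinite compact set with no non-trivial convergent sequences. Suppose $F \sub K$ is closed and infinite, and $\w \leq \kappa < \noseq$. We claim that the projection of $F$ to $[0,1]^\kappa$ has an infinite fiber. If not, then the image of $F$ is infinite and has weight $<\!\noseq$, so it contains a non-trivial convergent sequence. Choose a preimage in $F$ of each term. The cluster points of these preimages lie in a single finite fiber. Thus $K$ has a countably infinite compact subset, and so contains a non-trivial convergent sequence. This proves the claim.

Now suppose $\noseq = \sup_n \kappa_n$, where $\w \leq \kappa_n < \noseq$. The claim gives infinite closed sets $K \supseteq F_0 \supseteq F_1 \supseteq \cdots$ such that all points of $F_n$ agree on the first $\kappa_n$ coordinates. If we choose distinct points $x_n \in F_n$, then $\langle x_n : n \in \w \rangle$ is eventually constant in each coordinate. So it converges, a contradiction.
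\end{proof}

\begin{theorem}\label{thm:uf}
If $(\star)$ holds, then $\noseq = \suf^\sharp$.
\end{theorem}
\begin{proof}
Lemmas \ref{lem:lower} and \ref{lem:cof} give $\suf^\sharp \leq \noseq \leq \continuum$. Now apply Lemma~\ref{lem:upper} with $\kappa = \suf^\sharp$.
\end{proof}

\section{An upper bound for $\sr$ in terms of $\noseq$}\label{sec:converse}

We now turn a family that splits sequences of ultrafilters into a family that splits sets of reals.

\begin{definition}
The cardinal $\sbor$ is the least number of Borel sets needed to split all the infinite subsets of $\R$.
\end{definition}

If we choose for each $x \in \R$ an ultrafilter $p_x$ on $\Q$ converging to $x$, and if $\mathcal S$ witnesses $\suf$, then the sets $\set{x}{S \in p_x}$ for $S \in \mathcal S$ split every infinite set of reals. But these sets need not be Borel. We shall choose the $p_x$ by a greedy algorithm, and replace these sets by countable approximations in the manner of Kueker \cite{Kueker}.

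To keep the number of approximations small we use a theorem of Shelah: \emph{for every uncountable $\kappa$, there is a stationary subset of $[\kappa]^\w$ of size $\cfw{\kappa}$} (see \cite[Theorem 3.2]{BrianMeager}). Recall that if $\Sigma \sub [\kappa]^\w$ is stationary, then given $\alpha < \kappa$ and countably many functions $\kappa \to [\kappa]^{<\w}$, some member of $\Sigma$ contains $\alpha$ and is closed under all of these functions.

\begin{lemma}\label{lem:borel}
$\sbor \leq \cfw{\suf}$.
\end{lemma}
\begin{proof}
Let $\kappa = \suf$, witnessed by $\set{S_\alpha}{\alpha < \kappa}$. For $a \sub \kappa$ and $x \in \R$, define sets $S^a_\alpha(x)$ by recursion on $\alpha \in a$. If
\begin{equation}\tag{$*$}
x \in \overline{S_\alpha \cap \textstyle\bigcap_{\beta \in F}S^a_\beta(x)} \quad \text{ for every finite } F \sub a \cap \alpha,
\end{equation}
where the closure is taken in $\R$, then let $S^a_\alpha(x) = S_\alpha$. Otherwise let $S^a_\alpha(x) = \Q \setminus S_\alpha$. Put
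$$B^a_\alpha = \set{x \in \R}{S^a_\alpha(x) = S_\alpha}.$$
For fixed $F$, the condition in $(*)$ defines a finite Boolean combination of closed sets and sets $B^a_\beta$ with $\beta \in F$. So if $a$ is countable, then every $B^a_\alpha$ is Borel, by induction on $\alpha$.

Next, $x$ is in the closure of $\bigcap_{\beta \in F}S^a_\beta(x)$ for every finite $F \sub a$. This is proved by induction on $\alpha = \max F$. It is clear if $(*)$ holds at $\alpha$. Suppose instead that $(*)$ fails for the finite set $F_0$, and let $P$ be the intersection of the $S^a_\beta(x)$ for $\beta \in F_0 \cup (F \cap \alpha)$. (An empty intersection is $\Q$.) Then $x \in \overline P$ and $x \notin \overline{P \cap S_\alpha}$, so $x \in \overline{P \setminus S_\alpha}$, as required. Taking $a = \kappa$, we may therefore fix an ultrafilter $p_x$ on $\Q$ that converges to $x$ and contains $S^\kappa_\alpha(x)$ for every $\alpha < \kappa$.

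Let $F_x(\alpha) \sub \alpha$ be a finite set witnessing the failure of $(*)$ for $x$, $\alpha$ and $a = \kappa$, or let $F_x(\alpha) = \emptyset$ if there is none. If $a \sub \kappa$ is closed under $F_x$, then $S^a_\alpha(x) = S^\kappa_\alpha(x)$ for all $\alpha \in a$. Indeed, suppose this is true below $\alpha$. If $(*)$ holds for $\kappa$, then it holds for $a$. If $(*)$ fails for $\kappa$, then it fails for $a$ because $F_x(\alpha) \sub a$.

Let $\Sigma \sub [\kappa]^\w$ be stationary and of size $\cfw{\kappa}$. We show that the sets $B^a_\alpha$ with $\alpha \in a \in \Sigma$ split every infinite set of reals. Given distinct reals $x_0,x_1,\dots$, choose $\alpha$ so that $S_\alpha$ splits $\langle p_{x_n} : n \in \w \rangle$. Choose $a \in \Sigma$ containing $\alpha$ and closed under every $F_{x_n}$. Then $x_n \in B^a_\alpha$ if and only if $S_\alpha \in p_{x_n}$, so $B^a_\alpha$ splits $\set{x_n}{n \in \w}$.
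\end{proof}

The value of $\sr$ is unchanged if $\R$ is replaced by $2^\w$ \cite[Theorem 2.5]{BD}. (Indeed, $2^\w$ embeds in $\R$, and $\R$ is the union of two subspaces that embed in $2^\w$.) From now on we work in $2^\w$.

\begin{lemma}\label{lem:open}
$\sr \leq \max\{\dom,\sbor\}$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be a family of at most $\sbor$ Borel subsets of $2^\w$ that is closed under complements and splits every infinite subset of $2^\w$. Each nonempty Borel set is a continuous image of $\w^\w$, and so is a union of at most $\dom$ compact sets. Fix such a representation of each member of $\mathcal B$, and let $\mathcal F$ be the family of compact sets used. For $F \in \mathcal F$, write $2^\w \setminus F$ as a union of pairwise disjoint clopen sets $C^F_n$, $n \in \w$. Let $\mathcal R$ be a splitting family on $\w$ of size $\spl$. As $\spl \leq \dom$, there are at most $\max\{\dom,\sbor\}$ open sets of the form $\bigcup_{n \in R}C^F_n$ with $F \in \mathcal F$ and $R \in \mathcal R$.

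Every infinite subset of $2^\w$ contains a non-trivial convergent sequence $Y$, say with limit $y$. Some $B \in \mathcal B$ splits $Y$, and after taking a complement we may assume $y \in B$. Choose $F \in \mathcal F$ with $y \in F \sub B$. Then $Y \setminus F$ is infinite, while each $C^F_n$ contains only finitely many points of $Y$. So $\set{n}{C^F_n \cap Y \neq \emptyset}$ is infinite. If $R \in \mathcal R$ splits this set, then $\bigcup_{n \in R}C^F_n$ splits $Y$.
\end{proof}

\noindent The last step of this proof is borrowed from \cite[Lemma 2.8]{BD}.

\begin{theorem}\label{thm:converse}
$\sr \leq \max\{\dom,\cfw{\noseq}\}$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:borel} and \ref{lem:lower}, $\sbor \leq \cfw{\suf} \leq \cfw{\noseq}$. Now apply Lemma~\ref{lem:open}.
\end{proof}

\begin{corollary}\label{cor:formula}
Assume $(\star)$. Then $\noseq \leq \sr^\sharp \leq \max\{\dom,\noseq\}$. In particular, if $\dom \leq \noseq$ or $\dom < \sr$, then $\noseq = \sr^\sharp$.
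\end{corollary}
\begin{proof}
The first inequality is \cite[Theorem 2.9]{BD}, quoted in the introduction, with $\kappa = \sr^\sharp \leq \continuum$. By Lemma~\ref{lem:cof} and $(\star)$ we have $\cfw{\noseq} = \noseq$, so $\sr \leq \max\{\dom,\noseq\}$ by Theorem~\ref{thm:converse}. Both $\dom$ and $\noseq$ have uncountable cofinality, and the second inequality follows. Under either of the additional hypotheses, the maximum must be $\noseq$.
\end{proof}

As $\cfw{\aleph_1} = \aleph_1$, the smallest case does not need $(\star)$: if $\dom = \aleph_1 < \continuum$, then there is an Efimov space of weight $\aleph_1$ if and only if $\sr = \aleph_1$.

\section{The cofinality of $\sr$}\label{sec:forcing}

\begin{theorem}\label{thm:any}
For every uncountable cardinal $\mu$ there is a ccc forcing extension in which $\dom = \aleph_1$ and $\sr = \mu$.
\end{theorem}

Let us describe the strategy. We add many Cohen reals, arranged in levels, and use the levels to color all reals with $\mu$ colors. We then run an iteration of length $\mu \cdot \w_1$ whose stages are also colored. A stage of color $\xi$ adds countably many open sets that split all the sequences whose limit has color $\xi$. This gives $\sr \leq \mu$. A family of fewer than $\mu$ open sets makes no use of the stages of some color $\xi$. We show that such a family cannot split the set of one-digit modifications of a suitable Cohen real of color $\xi$.

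The modifications of a Cohen real were used by Brian and Dow in their model of $\dom < \sr$ \cite[Theorem 5.5]{BD}. The density argument in Lemma~\ref{lem:splits} resembles the one for Miller's forcing in \cite[Lemma 5.2]{BD}. The analysis of Laver-type forcings by their stems goes back to Baumgartner and Dordal \cite{BaumDordal}, and permutations of the initial Cohen coordinates of an iteration appear in Shelah's work on $\mathbf{cov}(\mathcal N)$ \cite{Shelah}.

\vspace{2mm}

Let $X = 2^{<\w}$. For $u \in X$ and $Z \sub X$, let $[u] = \set{x \in 2^\w}{u \sub x}$ and $Z_u = \set{v \in Z}{u \sub v}$, and define
$$\partial Z = \set{x \in 2^\w}{\text{for every } u \sub x \text{ there is some } v \in Z_u \text{ with } v \not\sub x}.$$
Note that $\partial(Y \cup Z) = \partial Y \cup \partial Z$, that $\partial X = 2^\w$, and that $\partial Z = \emptyset$ when $Z$ is finite or is a chain.

Suppose $\I$ is a proper ideal on $X$ containing the finite sets. The forcing $\LL(\I)$ consists of the trees $T \sub X^{<\w}$ having a node, the \emph{stem}, that is comparable with every node of $T$, and such that $\set{u \in X}{s \cat u \notin T} \in \I$ for every $s \in T$ extending the stem. The order is inclusion. Finitely many conditions with the same stem have a common extension, so $\LL(\I)$ is $\sigma$-centered. The union of the stems in the generic filter is a function $\ell: \w \to X$, and the generic filter consists of the conditions having $\ell$ as a branch. The function $n \mapsto |\ell(n)|$ is a dominating real.

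Fix an uncountable cardinal $\mu$. Let $\lambda = \mu^+$, and let $\nu$ be the ordinal product $\mu \cdot \w_1$. Every ordinal $\gamma$ can be written uniquely as $\mu \cdot \beta + \xi$ with $\xi < \mu$, and we call $\col(\gamma) = \xi$ its \emph{color}. Each color occurs cofinally often in $\lambda$ and in $\nu$.

We define a finite support iteration, with complete Boolean algebras $\BB_t$ and generic extensions $V_t$ for $t \leq \nu$. The algebra $\BB_0$ adds Cohen reals $c_{\alpha,\zeta} \in 2^\w$, for $\alpha < \lambda$ and $\zeta < \w_1$, using finite conditions. At stage $t < \nu$ we force over $V_t$ with $\LL(\I_t)$, for an ideal $\I_t$ defined below, and obtain a generic function $\ell_t$.

We refer to the $c_{\alpha,\zeta}$ and the $\ell_t$ as the \emph{generic reals}, and to the Boolean values $\bv{c_{\alpha,\zeta}(n) = i}$ and $\bv{\ell_t(n) = u}$ as their \emph{digits}. By induction on $t$, the algebra $\BB_t$ is ccc and is completely generated by the digits of the generic reals it adds. By the ccc, each $b \in \BB_t$ lies in the complete subalgebra generated by the digits of countably many generic reals. We call these a \emph{support} of $b$. We identify a name for a real, or for a subset of a countable ground model set, with the countable system of Boolean values that describes it. Such names have countable supports too.

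For $\gamma \leq \lambda$, let $\BB_t^\gamma$ be the complete subalgebra of $\BB_t$ generated by the digits of the $c_{\alpha,\zeta}$ with $\alpha < \gamma$ and of all the $\ell_r$ with $r < t$. Let $V_t^\gamma \sub V_t$ be the corresponding extension. For $x \in 2^\w \cap V_t$, the \emph{level} of $x$ at stage $t$ is
$$\lev_t(x) = \min\set{\alpha < \lambda}{x \in V_t^{\alpha+1}}.$$
It exists because names for reals have countable supports. Working in $V_t$, we put $Z \sub X$ into $\I_t$ if and only if
$$\partial Z \text{ is countable, and } \ \col(\lev_t(x)) \neq \col(t) \ \text{ for every } x \in \partial Z.$$
This is a proper ideal containing all finite sets and all chains. The definition of the iteration is now complete.

\begin{lemma}\label{lem:splits}
In $V_\nu$, every infinite subset of $2^\w$ is split by one of the open sets $U_{t,m} = \bigcup_{n \geq m}[\ell_t(n)]$, where $t < \nu$ and $m \in \w$.
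\end{lemma}
\begin{proof}
It is enough to split a set $Y = \set{y_j}{j \in \w}$ of distinct points converging to a point $y \notin Y$. As $\mathrm{cf}(\nu) = \w_1$, this sequence belongs to $V_t$ for all large $t < \nu$. The models $V^\gamma_t$ increase with $t$, so $\lev_t(y)$ is non-increasing in $t$, and hence is eventually constant. We may therefore choose $t < \nu$ so that the sequence is in $V_t$ and $\col(\lev_t(y)) = \col(t)$.

Work in $V_t$. Let $u_j$ be the shortest initial segment of $y_j$ that is not an initial segment of $y$. For each $k$ we have $y \in \partial\set{u_j}{j \geq k}$, and so $\set{u_j}{j \geq k} \notin \I_t$.

Take any condition in $\LL(\I_t)$, and let $m$ be the length of its stem. Chains belong to $\I_t$, so we may prune it to a condition $T$ with the same stem, in which no entry in a position $\geq\! m$ is an initial segment of $y$. We claim $T$ forces that $U_{t,m}$ splits $Y$. Let $T' \leq T$ have stem $s$, and let $k \in \w$. By the previous paragraph, $s \cat u_j \in T'$ for some $j \geq k$, so an extension of $T'$ forces $y_j \in U_{t,m}$. On the other hand, the clopen set $\bigcup_{m \leq n < |s|}[s(n)]$ omits $y$, so it omits $y_i$ for some $i \geq k$. If we prune $T'$ so that no entry in a position $\geq\!|s|$ is an initial segment of $y_i$, we get a condition forcing $y_i \notin U_{t,m}$. This proves the claim, and the lemma follows by genericity.
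\end{proof}

For the lower bound we need automorphisms. Consider these three kinds of operation, each of which leaves all the other generic reals unchanged:
\begin{itemize}
\item a \emph{flip} at level $\alpha$ changes one value of one $c_{\alpha,\zeta}$;
\item an \emph{exchange} at level $\alpha$ interchanges $c_{\alpha,\zeta}$ and $c_{\alpha,\eta}$, for some $\zeta,\eta < \w_1$;
\item a \emph{swap} at stage $t$ applies a transposition of $X$ to one value $\ell_t(n)$.
\end{itemize}

\begin{lemma}\label{lem:auto}
Each of these operations, viewed as a permutation of the digits, extends to an automorphism $h$ of $\BB_\nu$. Moreover, $h$ maps each $\BB_t$ onto itself, and $h\bv{\dot Z \in \I_t} = \bv{h\dot Z \in \I_t}$ for every $t < \nu$ and every $\BB_t$-name $\dot Z$ for a subset of $X$.
\end{lemma}
\begin{proof}
Flips and exchanges act on $\BB_0$. A swap at stage $t$ is the identity on $\BB_t$. It acts on $\LL(\I_t)$ because $\I_t$ contains the finite sets, and so it acts on $\BB_{t+1}$.

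From there we extend $h$ by recursion. Suppose $h$ is defined on $\BB_t$. It permutes the generators of each $\BB_t^\gamma$, so it maps $\BB_t^\gamma$ onto itself. The definitions of $\lev_t$ and $\I_t$ are therefore invariant under $h$. Hence $(p,\dot T) \mapsto (hp,h\dot T)$ extends $h$ to $\BB_{t+1}$, and this extension fixes the digits of $\ell_t$. At limit stages, $h$ acts on the direct limit and thus on its completion.
\end{proof}

An automorphism of $\BB_\nu$ is determined by its action on the digits. So these automorphisms are involutions, those that affect disjoint sets of generic reals commute, and each one fixes any element or name with a support that it does not affect.

Now fix $\alpha < \lambda$, and let $\xi = \col(\alpha)$. Let $\CC_t$ be the set of those $b \in \BB_t$ that are fixed by
\begin{itemize}
\item every flip at a level above $\alpha$, and
\item every swap at a stage of color $\xi$.
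\end{itemize}
This is a complete subalgebra of $\BB_t$, and exchanges at level $\alpha$ map it onto itself. Let $\sigma_j$ be the flip that changes $c_{\alpha,0}(j)$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:main}
For every $t \leq \nu$ and every $b \in \CC_t$,
\begin{enumerate}
\item $b \in \BB_t^{\alpha+1}$, and
\item $b \,\leq\, \bigvee_{k \in \w}\bigwedge_{j \geq k}\sigma_j b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $t$. Observe that the elements satisfying $(1)$ and $(2)$ are closed under arbitrary joins.

Let $t = 0$, and let $p \leq b$ be a finite Cohen condition. Every condition obtained from $p$ by flips above level $\alpha$ is also below $b$. Hence the restriction of $p$ to the levels $\leq\!\alpha$ is below $b$. This restriction lies in $\BB_0^{\alpha+1}$ and is fixed by all but finitely many $\sigma_j$. As $b$ is the join of such restrictions, it satisfies $(1)$ and $(2)$.

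Let $t$ be a limit ordinal. For $r < t$, let $b_r$ be the largest element of $\BB_r$ below $b$. Any flip or swap that fixes $b$ also fixes $b_r$, so $b_r \in \CC_r$. Because the iteration has finite supports, $b = \bigvee_{r < t}b_r$, and we are done by the induction hypothesis.

For the rest of the proof, assume that the lemma holds at $t < \nu$. We prove it for $t+1$. If $\dot Z$ is a $\CC_t$-name for a real or for a subset of a countable ground model set, we write $Z$ and $Z^j$ for the interpretations in $V_t$ of $\dot Z$ and $\sigma_j\dot Z$. If $\varphi$ is a Borel property coded in the ground model, then $\bv{\varphi(\dot Z)} \in \CC_t$ and $\sigma_j\bv{\varphi(\dot Z)} = \bv{\varphi(\sigma_j\dot Z)}$. So $(2)$ gives the following \emph{transfer principle} in $V_t$:
$$\text{if } \varphi(Z), \text{ then } \varphi(Z^j) \text{ for all but finitely many } j.$$
The same applies to properties of pairs of names.

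\begin{claim1}
Let $\dot x$ be a $\CC_t$-name for a member of $2^\w$. It is forced that if $x^j \neq x$ for infinitely many $j$, then $\lev_t(x) = \alpha$.
\end{claim1}
\begin{proof}[Proof of claim]
By $(1)$, it is forced that $\lev_t(x) \leq \alpha$. So if the claim fails, there are a nonzero $p \in \BB_t$ and a $\BB^\alpha_t$-name $\dot y$ such that $p$ forces that $x = y$ and that $x^j \neq x$ for infinitely many $j$.

Fix a countable support of $\dot x$, and let $\pi_\zeta$ be the exchange of $c_{\alpha,0}$ and $c_{\alpha,\zeta}$. By the ccc, there are distinct nonzero $\zeta,\eta < \w_1$, with $c_{\alpha,\zeta}$ and $c_{\alpha,\eta}$ outside this support, such that $\pi_\zeta p \wedge \pi_\eta p \neq 0$. Applying $\pi_\zeta$, we get
$$q \,=\, p \wedge \pi_\zeta\pi_\eta p \,\neq\, 0.$$
The name $\dot z = \pi_\eta\dot x$ is a $\CC_t$-name with a support containing neither $c_{\alpha,0}$ nor $c_{\alpha,\zeta}$. So it is fixed by $\pi_\zeta$ and by every $\sigma_j$. The name $\dot y$ is fixed by both exchanges. Hence $\pi_\zeta\pi_\eta p$ forces $z = y$, and $q$ forces $x = z$. By transfer, $q$ forces that $x^j = z^j = z = x$ for all but finitely many $j$. This contradicts $q \leq p$.
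\end{proof}

\begin{claim2}
Suppose $\col(t) \neq \xi$, and let $\dot Z$ be a $\CC_t$-name that is forced to be in $\I_t$. Then it is forced that $\bigcup_{j \in \w}Z^j \in \I_t$.
\end{claim2}
\begin{proof}[Proof of claim]
For each $u \in X$, let $\dot x_u$ be the $\CC_t$-name for the real that equals $\bigcup Z_u$ if $Z_u$ is an infinite chain, and is constantly $0$ otherwise. Then $x_u^j$ is obtained from $Z^j$ by the same rule.

Work in $V_t$, and let $Y = \bigcup_j Z^j$. Each $Z^j$ is in $\I_t$ by Lemma~\ref{lem:auto}. As $\col(\alpha) \neq \col(t)$, it suffices to prove that
$$\partial Y \,\sub\, \partial Z \,\cup\, \textstyle\bigcup_{j}\partial Z^j \,\cup\, \set{x_u}{u \in X \text{ and } \lev_t(x_u) = \alpha}.$$
So suppose that $x \in \partial Y$ belongs neither to $\partial Z$ nor to any $\partial Z^j$. Then $x \in \partial\big(\bigcup_{j \geq k}Z^j\big)$ for every $k$. This means:
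\begin{itemize}
\item[$(\dagger)$] for each $u \sub x$, there are infinitely many $j$ such that $(Z^j)_u$ has a member that is not an initial segment of $x$.
\end{itemize}
Since $x \notin \partial Z$, there is some $u \sub x$ such that $Z_u$ consists of initial segments of $x$. If $Z_u$ were finite, we could lengthen $u$ to make it empty. By transfer, $(Z^j)_u$ would then be empty for all large $j$, contrary to $(\dagger)$.

Thus $Z_u$ is an infinite chain, and $x = x_u$. By transfer, $(Z^j)_u$ is an infinite chain for all large $j$, and its union is $x_u^j$. Now $(\dagger)$ says that $x_u^j \neq x_u$ for infinitely many $j$. By Claim 1, $\lev_t(x_u) = \alpha$.
\end{proof}

Let $b \in \CC_{t+1}$. In $V_t$, say that $T \in \LL(\I_t)$ \emph{forces} $b$ if it forces $b$ into the generic filter on $\BB_{t+1}$. Let $E \sub X^{<\w}$ be the set of stems of conditions that force $b$. Thus $\bv{s \in \dot E}$ is the join of all $p \in \BB_t$ such that $(p,\dot T) \leq b$ for some $\dot T$ that $p$ forces to have stem $s$. Flips, and swaps at stages below $t$, act by $(p,\dot T) \mapsto (hp,h\dot T)$, so they fix this join whenever they fix $b$. Swaps at the other stages fix all of $\BB_t$. Therefore $\dot E$ is a $\CC_t$-name.

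If $T$ forces $b$, then every node of $T$ extending the stem is in $E$. If $T$ forces the complement of $b$, then no such node is in $E$, because conditions with the same stem are compatible. It follows that
\begin{equation}\tag{$\ddagger$}
b \,=\, \bv{\ell_t \rest n \in \dot E \text{ for all but finitely many } n}.
\end{equation}

Suppose first that $\col(t) = \xi$. Then the swaps at stage $t$ fix $b$, so whether $s \in E$ depends only on the length of $s$. By $(\ddagger)$, $b$ is the Boolean value of ``$X^n \sub \dot E$ for all but finitely many $n$.'' Hence $b \in \CC_t$, and the induction hypothesis applies.

Now suppose that $\col(t) \neq \xi$. Statement $(1)$ follows from $(\ddagger)$, since $\dot E$ is a $\BB_t^{\alpha+1}$-name by the induction hypothesis. To prove $(2)$, work in $V_t$. For $s \in X^{<\w}$, define
$$Z(s) = \begin{cases} \set{u \in X}{s \cat u \notin E} & \text{if } s \in E, \\ \emptyset & \text{if } s \notin E. \end{cases}$$
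This set has a $\CC_t$-name, and $Z(s)^j$ is obtained from $E^j$ by the same rule. If $T$ witnesses that $s \in E$, then $Z(s) \sub \set{u}{s \cat u \notin T}$. So in all cases $Z(s) \in \I_t$. By Claim 2,
$$Y(s) = \textstyle\bigcup_{j \in \w}Z(s)^j \in \I_t.$$

Let $T$ be any condition that forces $b$, and let $s_0$ be its stem. Then $s_0 \in E$, so by transfer there is some $k$ with $s_0 \in E^j$ for all $j \geq k$. Prune $T$ by removing $s \cat u$, together with its extensions, whenever $s_0 \sub s$ and $u \in Y(s)$. The result is a condition $T' \leq T$. If $s \in E^j$ and $u \notin Y(s)$, then $s \cat u \in E^j$. So, by induction on length, every node of $T'$ extending $s_0$ belongs to $E^j$ for all $j \geq k$.

As $\sigma_j$ fixes the digits of $\ell_t$, equation $(\ddagger)$ gives
$$\sigma_j b \,=\, \bv{\ell_t \rest n \in \sigma_j\dot E \text{ for all but finitely many } n}.$$
Thus $T'$ forces $\sigma_j b$ for every $j \geq k$. Since $T$ was an arbitrary condition forcing $b$, this proves $(2)$.
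\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
We show that $V_\nu$ is as required. Dominating reals are added at every stage and $\mathrm{cf}(\nu) = \w_1$, so $\dom = \aleph_1$. Lemma~\ref{lem:splits} gives $\sr \leq |\nu| = \mu$.

Let $\kappa < \mu$, and let $\dot U_i$, for $i < \kappa$, be $\BB_\nu$-names for (codes of) open subsets of $2^\w$. Choose a countable support for each of these names, and let $A$ be the union of the supports. Then $|A| < \mu$. So there is a color $\xi < \mu$ such that $\ell_t \notin A$ whenever $\col(t) = \xi$. Choose $\alpha < \lambda$ of color $\xi$, so large that $\beta < \alpha$ whenever $c_{\beta,\zeta} \in A$. We apply Lemma~\ref{lem:main} with this $\alpha$.

Let $c = c_{\alpha,0}$, and let $c^j$ be the result of changing $c$ at $j$. Each $\dot U_i$ is fixed by all flips at levels $\geq\!\alpha$ and by all swaps at stages of color $\xi$. Hence
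$$b_i = \bv{c \in \dot U_i} \in \CC_\nu \qquad \text{and} \qquad \sigma_j b_i = \bv{c^j \in \dot U_i}.$$
Apply Lemma~\ref{lem:main}(2) to $b_i$ and to its complement. We find that in $V_\nu$, if $c \in U_i$ then all but finitely many $c^j$ are in $U_i$, and if $c \notin U_i$ then only finitely many are. So no $U_i$ splits the infinite set $\set{c^j}{j \in \w}$. This proves $\sr \geq \mu$.
\end{proof}

\begin{corollary}\label{cor:omega}
It is consistent with $\zfc$ that $\sr = \aleph_\w$ and $\noseq = \continuum = \aleph_{\w+1}$.
\end{corollary}
\begin{proof}
Force as above, with $\mu = \aleph_\w$, over a model of $\gch$. The algebra $\BB_\nu$ is ccc and has $\lambda = \aleph_{\w+1}$ generators, so in the extension $\continuum \leq (\lambda^{\aleph_0})^V = \aleph_{\w+1}$. Also $\dom = \aleph_1$ and $\sr = \aleph_\w$. If $\noseq$ were below $\aleph_\w$, then $\cfw{\noseq} = \noseq$, and Theorem~\ref{thm:converse} would give $\sr < \aleph_\w$. By Lemma~\ref{lem:cof}, $\noseq \neq \aleph_\w$. Hence $\aleph_{\w+1} \leq \noseq \leq \continuum$.
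\end{proof}

More generally, $(\star)$ holds in every ccc extension of a model of $\gch$. So if we force over a model of $\gch$ with any uncountable $\mu$, Corollary~\ref{cor:formula} shows that $\noseq = \mu^\sharp$ in $V_\nu$.

\section{Open questions, and the weight of Efimov spaces}\label{sec:questions}

Our results concern the size of Efimov spaces, and do not decide whether such spaces exist in $\zfc$. They do exist in the model of Corollary~\ref{cor:omega}. There $\spl = \aleph_1$ and $2^{\aleph_1} = \continuum$, and Dow \cite{Dow} constructs an Efimov space whenever $\cfw{\spl} = \spl$ and $2^\spl < 2^\continuum$. But every Efimov space in that model has weight at least $\continuum$, even though $\sr < \continuum$.

When $\noseq < \dom$, Theorem~\ref{thm:uf} still describes $\noseq$, but we do not know how to recover $\sr$ from it. Since $\bdd \leq \sr$, a positive answer to the next question would give $\sr = \max\{\bdd,\noseq\}$ whenever $\continuum < \aleph_\w$.

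\begin{question}
Can $\dom$ be replaced by $\bdd$ in Theorem~\ref{thm:converse}?
\end{question}

By Lemma~\ref{lem:borel}, $\sbor \leq \noseq$ whenever $\noseq < \aleph_\w$. If the reverse inequality also held, then the ultrafilters could be removed from our description of $\noseq$.

\begin{question}
Is it consistent that $\sbor = \aleph_1 < \noseq$?
\end{question}

Finally, Lemma~\ref{lem:cof} may be the first case of a stronger fact, which would make $\sr \leq \max\{\dom,\noseq\}$ a theorem of $\zfc$.

\begin{question}
Does $\zfc$ prove that $\cfw{\noseq} = \noseq$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BaumDordal} J. E. Baumgartner and P. Dordal, ``Adjoining dominating functions,'' \emph{Journal of Symbolic Logic} \textbf{50} (1985), pp. 94--101.
\bibitem{BlassGroups} A. Blass, ``On the divisible parts of quotient groups,'' arXiv:math/9310210.
\bibitem{Blass} A. Blass, ``Combinatorial cardinal characteristics of the continuum,'' in \emph{Handbook of Set Theory}, Springer (2010), pp. 395--489.
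\bibitem{Booth} D. Booth, ``A Boolean view of sequential compactness,'' \emph{Fundamenta Mathematicae} \textbf{85} (1974), pp. 99--102.
\bibitem{Brendle} J. Brendle, ``The almost-disjointness number may have countable cofinality,'' \emph{Transactions of the American Mathematical Society} \textbf{355} (2003), pp. 2633--2649.
\bibitem{BrianMeager} W. Brian, ``Cardinal invariants of a meager ideal,'' arXiv:2311.10209.
\bibitem{BD} W. Brian and A. Dow, ``Small cardinals and small Efimov spaces,'' \emph{Annals of Pure and Applied Logic} \textbf{173} (2022). Numbering follows arXiv:1901.06055.
\bibitem{DoddJensen} A. J. Dodd and R. B. Jensen, ``The covering lemma for $K$,'' \emph{Annals of Mathematical Logic} \textbf{22} (1982), pp. 1--30.
\bibitem{Dow} A. Dow, ``Efimov spaces and the splitting number,'' \emph{Topology Proceedings} \textbf{29} (2005), pp. 105--113.
\bibitem{DowChar} A. Dow, ``An Efimov space with character less than $\mathfrak s$,'' arXiv:2012.02758.
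\bibitem{DowLaver} A. Dow, ``Laver forcing and converging sequences,'' available at \texttt{webpages.charlotte.edu/adow/LaverEfimov.pdf}.
\bibitem{DowShelah} A. Dow and S. Shelah, ``An Efimov space from Martin's Axiom,'' \emph{Houston Journal of Mathematics} \textbf{39} (2013), pp. 1423--1435.
\bibitem{Efimov} B. Efimov, ``The imbedding of the Stone-\v{C}ech compactifications of discrete spaces into bicompacta,'' \emph{Doklady Akademii Nauk SSSR} \textbf{189} (1969), pp. 244--246.
\bibitem{Fedorcuk} V. V. Fedor\v{c}uk, ``A compact space having the cardinality of the continuum with no convergent sequences,'' \emph{Mathematical Proceedings of the Cambridge Philosophical Society} \textbf{81} (1977), pp. 177--181.
\bibitem{Gleason} A. M. Gleason, ``Projective topological spaces,'' \emph{Illinois Journal of Mathematics} \textbf{2} (1958), pp. 482--489.
\bibitem{Hart} K. P. Hart, ``Efimov's problem,'' in \emph{Open Problems in Topology II}, Elsevier (2007), pp. 171--177.
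\bibitem{Koppelberg} S. Koppelberg, ``Boolean algebras as unions of chains of subalgebras,'' \emph{Algebra Universalis} \textbf{7} (1977), pp. 195--203.
\bibitem{Kueker} D. W. Kueker, ``Countable approximations and L\"owenheim-Skolem theorems,'' \emph{Annals of Mathematical Logic} \textbf{11} (1977), pp. 57--103.
\bibitem{PS} A. Pe{\l}czy\'nski and Z. Semadeni, ``Spaces of continuous functions (III),'' \emph{Studia Mathematica} \textbf{18} (1959), pp. 211--222.
\bibitem{Shelah} S. Shelah, ``Covering of the null ideal may have countable cofinality,'' \emph{Fundamenta Mathematicae} \textbf{166} (2000), pp. 109--136.
\bibitem{Sobota} D. Sobota, ``The dominating number $\dom$ and convergent sequences,'' MathOverflow question (2015), \texttt{mathoverflow.net/q/206345}.

\end{thebibliography}
\end{document}
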